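\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{enumerate}
\usepackage{hyperref}
\usepackage{thmtools}
\usepackage{thm-restate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{claim}{Claim}
\newtheorem{remark}{Remark}
\newenvironment{subproof}{\par\noindent\textit{Proof of the claim.}\ }{\hfill$\diamond$\par\medskip}

\newcommand{\rev}[1]{\overleftarrow{#1}}

\begin{document}

\title{Finite digraphs in uncountably chromatic digraphs,\\
a characterisation by iterated line digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 1966, Erd\H{o}s and Hajnal proved that a finite graph is contained in every graph of uncountable chromatic number if and only if it is bipartite. The corresponding problem for triple systems was solved by Li in 2026.

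We solve the problem for digraphs. There is an explicit countable digraph $U$ such that a finite digraph is contained in every digraph of uncountable chromatic number if and only if it and its converse are contained in $U$ and in all its iterated line digraphs. This criterion is decidable, and some oriented cycles with arbitrarily long directed subpaths satisfy it. We also make progress on Soukup's version of the problem for the dichromatic number.
\end{abstract}

\section{Introduction}

A recurring theme in the study of colourings is to identify the finite configurations forced by a large chromatic number. The answer depends on what ``large'' means. Erd\H{o}s~\cite{erdos59} constructed graphs of arbitrarily large girth and chromatic number, so a finite bound can only force forests. An uncountable chromatic number forces much more, and for graphs it has long been known exactly what.

\begin{theorem}[Erd\H{o}s and Hajnal~\cite{eh66}]\label{thm:eh}
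A finite graph is contained in every graph of uncountable chromatic number if and only if it is bipartite.
\end{theorem}

\noindent
The survey of Komj\'ath~\cite{komjathSurvey} describes the work that grew out of this result. For triple systems, Erd\H{o}s asked for a similar characterisation. After contributions by Erd\H{o}s, Galvin and Hajnal~\cite{egh}, Komj\'ath~\cite{komjath01} and Reiher~\cite{reiher}, among others, it was recently obtained by Li~\cite{li}.

This paper deals with digraphs. The chromatic number of a digraph is that of its underlying graph, and subdigraphs need not be induced. Burr~\cite{burr} showed that every oriented forest is forced by some finite chromatic number, and later work has concerned the value of this number~\cite{addario,bgr,fan}. Let us call a finite digraph \emph{obligatory} if every digraph of uncountable chromatic number contains it.

\begin{problem}\label{prob:main}
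Which finite digraphs are obligatory?
\end{problem}

\noindent
The form in which we have seen this question in print is due to Soukup~\cite[Section 3]{soukup18}. He asks it for the \emph{dichromatic number}, the least number of acyclic sets covering the vertices. He proves that uncountable dichromatic number forces every oriented tree, and every finite bipartite graph with all its arcs directed from one side to the other. We call these last digraphs \emph{antidirected}. Short directed cycles can be avoided in this setting, see~\cite{soukup18,joo}.

Regarding Problem~\ref{prob:main} itself, classical arguments give partial answers on both sides. The proof of Theorem~\ref{thm:eh} shows that antidirected digraphs are obligatory. On the other hand, the shift graphs of Erd\H{o}s and Hajnal~\cite{eh68}, with their natural orientation, show that an obligatory digraph $F$ has a \emph{grading}. This is a map $h\colon V(F)\to\mathbb{Z}$ with $h(v)=h(u)+1$ for every arc $u\to v$. To our knowledge, no $2$-connected obligatory digraph was known apart from the antidirected ones. By analogy with~\cite{li}, where all obligatory triple systems arise by gluing expansions of bipartite graphs at vertices, one might expect that there are no others. This turns out to be false.

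\paragraph{Our contributions}

Our main result solves Problem~\ref{prob:main}. Let $U$ be the digraph whose vertices are the non-empty finite sequences of integers, with the following arcs. If $u$ ends with the entry $\ell$, then $u\to v$ whenever $v$ is obtained from $u$ by appending any number of entries that are at most $\ell$ (possibly none), and then the entry $\ell+1$. Let $U_0=U$, and let $U_{k+1}$ be the line digraph of $U_k$. The \emph{converse} $\rev{F}$ of a digraph $F$ is obtained by reversing all its arcs.

\begin{restatable}{theorem}{thmMain}\label{thm:main}
For every digraph $F$ of finite order $n$, the following are equivalent.
\begin{enumerate}[\normalfont(i)]
\item $F$ is obligatory.
\item For some cardinal $\kappa$, every digraph of chromatic number greater than $\kappa$ contains $F$.
\item $U_k$ contains both $F$ and $\rev{F}$ for every $k\geq 0$.
\item $U_k$ contains both $F$ and $\rev{F}$ for every $k\in\{0,\dots,n\}$.
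\end{enumerate}
\end{restatable}

\noindent
Condition (iv) is decidable, and in fact lies in NP. Theorem~\ref{thm:main} follows from two complementary statements. Together, they show that the $U_k$ and their converses describe the sparsest possible local structures of uncountably chromatic digraphs.

\begin{restatable}{theorem}{thmSparse}\label{thm:sparse}
For every cardinal $\kappa$ and all integers $n\geq 1$ and $k\geq 0$, there is a digraph of chromatic number greater than $\kappa$ whose subdigraphs of order at most $n$ are all contained in $U_k$.
\end{restatable}

\begin{restatable}{theorem}{thmForce}\label{thm:force}
For every digraph $D$ of uncountable chromatic number and every $n\geq 1$, there is $k\leq n$ such that one of $D$ and $\rev{D}$ contains all connected subdigraphs of $U_k$ of order at most $n$.
\end{restatable}

The criterion already has unexpected consequences for cycles. We write $C(\ell_1,\dots,\ell_{2b})$ for the oriented cycle whose maximal directed subpaths have lengths $\ell_1,\dots,\ell_{2b}$ in cyclic order, the first one being traversed forwards.

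\begin{restatable}{theorem}{thmCycles}\label{thm:cycles}
There are obligatory oriented cycles containing arbitrarily long directed paths. The least length of an obligatory oriented cycle that is not antidirected is $12$, and it is attained by $C(2,1,1,2,1,1,2,2)$.
\end{restatable}

\noindent
We also exhibit two oriented $8$-cycles that can be avoided separately but not simultaneously (Theorem~\ref{thm:pair}). For the dichromatic number, we obtain a larger family of forced digraphs (Theorem~\ref{thm:dichromatic}).

\paragraph{Roadmap of our strategy}

To prove Theorem~\ref{thm:sparse}, we replace the vertices of a shift digraph by transfinite sequences of them, with an adjacency rule imitating that of $U$. This preserves a large chromatic number, and taking line digraphs then yields every value of $k$.

For Theorem~\ref{thm:force}, we assign ordinal ranks to the vertices of $D$. They are chosen so that the part of any finite configuration lying above a given rank can be copied, while the rest stays fixed. Copying turns trees into digraphs with cycles, and which digraphs arise depends on how the ranks are ordered along the tree. We cannot prescribe this order. However, a Ramsey argument finds a large arborescence on which it follows one of a few patterns, indexed by an integer $k$. We then show that copying along the $k$-th pattern produces the small subdigraphs of $U_k$.

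\paragraph{Further directions}

Soukup's question remains open, as the sufficient condition of Theorem~\ref{thm:dichromatic} is not necessary (Remark~\ref{rem:c22}). A directed cycle uses both rank-increasing and rank-decreasing arcs, unless its rank is constant. A full answer would thus have to describe trees mixing the two kinds of arcs. For the chromatic number, we do not know whether obligatory digraphs can be recognised in polynomial time, nor whether $k$ can be chosen independently of $n$ in Theorem~\ref{thm:force}.

\paragraph{Structure of the paper}

Section~\ref{sec:prelim} collects facts on line digraphs and on $U$, along with a gluing lemma. We prove Theorem~\ref{thm:sparse} in Section~\ref{sec:sparse}. In Section~\ref{sec:force}, we prove Theorem~\ref{thm:force} and deduce Theorem~\ref{thm:main}. Section~\ref{sec:cycles} contains the applications to cycles and to the dichromatic number.

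\section{Preliminaries}\label{sec:prelim}

We work in ZFC. Digraphs have no loops and may be infinite, and $|D|$ and $\chi(D)$ denote the order and the chromatic number of $D$. Paths, walks and connectivity refer to the underlying graph, unless we say ``directed''. A \emph{homomorphism} is a map between vertex sets sending arcs to arcs, and $D$ \emph{contains} $F$ if there is an injective homomorphism from $F$ to $D$. Given a grading $h$, we call $h(v)$ the \emph{level} of $v$. The grading of a connected digraph is unique up to an additive constant. Concatenation of sequences is written by juxtaposition, and every sequence is a \emph{prefix} of itself.

An \emph{arborescence} is a rooted tree in which each node other than the root sends an arc to its parent. It is \emph{ordered} if the children of each node are linearly ordered from left to right. A node $u$ is then \emph{left of} a node $v$ if there are siblings $u'$ and $v'$, with $u'$ before $v'$, such that $u$ is $u'$ or one of its descendants, and $v$ is $v'$ or one of its descendants. The \emph{meet} of two nodes is their closest common ancestor, each node counting as its own ancestor.

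\subsection{Line digraphs}

The \emph{line digraph} $L(D)$ has the arcs of $D$ as vertices, with an arc from $e$ to $f$ whenever the head of $e$ is the tail of $f$. This operation preserves containment and commutes with taking the converse. We identify the vertices of the $k$-th iterate $L^k(D)$ with the directed walks $(w_0,\dots,w_k)$ of $D$. Each directed walk $(w_0,\dots,w_{k+1})$ then gives an arc $(w_0,\dots,w_k)\to(w_1,\dots,w_{k+1})$. The next lemma is well known, see~\cite{eh68,harner}.

\begin{lemma}\label{lem:line}
If $\chi(D)>2^\kappa$, then $\chi(L(D))>\kappa$.
\end{lemma}
\begin{proof}
Suppose $L(D)$ is properly coloured with $\kappa$ colours, and assign to each vertex of $D$ the set of colours of the arcs leaving it. The colour of an arc $u\to v$ belongs to the set of $u$ but not to that of $v$. Hence $\chi(D)\leq 2^\kappa$.
\end{proof}

\subsection{Subdigraphs of \texorpdfstring{$U$}{U}}

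For $w\in V(U)$, let $h(w)$ be the last entry of $w$. This is a grading of $U$, and giving $P=(w_0,\dots,w_k)$ the level $h(w_0)$ defines a grading of $U_k$. When $h(w_0)\leq j\leq h(w_0)+k$, we let $P[j]$ be the term of $P$ of level $j$. The description of the arcs of $U_k$ gives the following.
\begin{equation}\label{eq:terms}
\text{If $P$ and $Q$ are adjacent in $U_k$, then $P[j]=Q[j]$ whenever both are defined.}
\end{equation}

The finite subdigraphs of $U$ can be described without sequences. A \emph{forest order} is a strict partial order in which the predecessors of every element form a chain.

\begin{lemma}\label{lem:criterion}
A finite digraph $F$ is contained in $U$ if and only if it has a grading $h$ and a forest order $<$ such that, for every arc $u\to v$, we have $u<v$, and $h(w)\leq h(u)$ for all $w$ with $u<w<v$.
\end{lemma}
\begin{proof}
For a subdigraph of $U$, the last entry and the proper prefix order have these properties. Conversely, choose distinct integers $c_v$ for $v\in V(F)$, all smaller than every value of $h$. Given $v$, let $v_1<\dots<v_m=v$ list its predecessors and itself, and map $v$ to the sequence
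\[
\big(c_{v_1},h(v_1),\dots,c_{v_m},h(v_m)\big).
\]
The penultimate entry shows that this map is injective. For an arc $u\to v$, the image of $v$ extends that of $u$ by entries that are at most $h(u)$, followed by $h(v)=h(u)+1$. The map is therefore a homomorphism to $U$.
\end{proof}

In particular, a finite digraph is contained in $U$ as soon as each of its components is.

\subsection{Gluing at a vertex}

Obligatory digraphs are closed under disjoint union, since deleting finitely many vertices leaves the chromatic number uncountable. They are also closed under gluing at a vertex, as Komj\'ath~\cite{komjath01} showed for triple systems. We use the scheme of the gluing lemmas for leaves and paths of Addario-Berry et al.~\cite{addario} and of Bessy, Gon\c{c}alves and Reinald~\cite{bgr}. It consists in discarding a set of small chromatic number, outside of which every vertex starts a copy of the piece to be glued.

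\begin{lemma}\label{lem:gluing}
Let $F$ be obtained from disjoint obligatory digraphs $F_1$ and $F_2$ by identifying $r_1\in V(F_1)$ with $r_2\in V(F_2)$. Then $F$ is obligatory.
\end{lemma}
\begin{proof}
Let $D$ have uncountable chromatic number. Call a vertex $v$ \emph{blocked} if there is a set $X_v\subseteq V(D)\setminus\{v\}$ of size less than $|F_1|$ meeting every copy of $F_2$ in which $v$ plays the role of $r_2$. Consider the auxiliary digraph on the blocked vertices with an arc from $v$ to each blocked vertex of $X_v$. Its out-degrees are less than $|F_1|$, so its finite subdigraphs are $2|F_1|$-colourable. By the de Bruijn--Erd\H{o}s theorem~\cite{dbe}, so is the whole auxiliary digraph.

No colour class contains a copy of $F_2$ in $D$, because the vertex $v$ playing the role of $r_2$ would have a member of $X_v$ in its class. Each class thus induces a subdigraph of $D$ of countable chromatic number. It follows that the vertices that are not blocked induce a subdigraph of uncountable chromatic number, which contains a copy of $F_1$. The image of $r_1$ is not blocked, so it starts a copy of $F_2$ avoiding the rest of this copy of $F_1$.
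\end{proof}

A single arc is obligatory, so a finite digraph is obligatory if and only if all its $2$-connected components are. The whole of this subsection remains valid, with the same proofs, for the dichromatic number.

\section{Sparse digraphs of large chromatic number}\label{sec:sparse}

In this section, we construct digraphs of arbitrarily large chromatic number that look locally like $U_k$. The main case is $k=0$, where we use a digraph on a tree of transfinite sequences. Such trees are a classical source of examples, see~\cite{soukup15} and the sequence lift of~\cite{li}. An adjacency rule comparing one entry with the later ones appears in the work of Bowler and Pitz~\cite{bowler}.

\subsection{Lifting a digraph to sequences}

Let $\Lambda$ be a digraph, let $\mu$ map $V(\Lambda)$ to the ordinals, and let $\lambda\geq|\Lambda|$ be an infinite cardinal. For $x\in V(\Lambda)$, a sequence of vertices of $\Lambda$ is \emph{$x$-admissible} if its length is less than $\lambda^+$ and all its terms $x'$ satisfy $\mu(x')\geq\mu(x)$. The empty sequence is allowed.

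The \emph{lift} $D(\Lambda,\mu,\lambda)$ has as vertices the sequences of vertices of $\Lambda$ whose length is a successor ordinal less than $\lambda^+$. If $u$ has last term $x$, then its out-neighbours are the sequences $uzy$, where $z$ is $x$-admissible and $x\to y$ is an arc of $\Lambda$.

\begin{lemma}\label{lem:lift}
If $\kappa\leq\lambda$ and $\chi(\Lambda)>\kappa$, then $\chi(D(\Lambda,\mu,\lambda))>\kappa$.
\end{lemma}
\begin{proof}
Suppose $c$ is a proper colouring of the lift with colours in $\kappa$. We will build a single sequence $W$ such that $x\mapsto c(Wx)$ is a proper colouring of $\Lambda$, which is a contradiction.

Well-order the pairs $(x,\gamma)\in V(\Lambda)\times\kappa$ so that $\mu(x)$ is non-decreasing. Starting from the empty sequence, we run one stage for each pair, taking unions at limits. Let $p$ be the current sequence at the start of stage $(x,\gamma)$. If there is an $x$-admissible sequence $z$ with $c(pzx)=\gamma$, we replace $p$ with $pzx$ and say that the stage \emph{succeeds}. Otherwise, we leave $p$ unchanged. There are at most $\lambda$ stages and $\lambda^+$ is regular, so the current sequence always has length less than $\lambda^+$. Let $W$ be its final value. By our choice of well-order, everything appended from stage $(x,\gamma)$ onwards is $x$-admissible.

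Consider an arc $x\to y$ of $\Lambda$, and let $\gamma=c(Wx)$. If $p$ is the sequence at the start of stage $(x,\gamma)$, then $W=pz$ for some $x$-admissible $z$, so this stage succeeds. The sequence $u$ it produces has last term $x$ and colour $\gamma$, and $W=uz'$ for some $x$-admissible $z'$. Hence $u\to Wy$ is an arc of the lift, and $c(Wy)\neq\gamma=c(Wx)$.
\end{proof}

\subsection{Lifting shift digraphs}

It remains to choose $\Lambda$ and $\mu$ so that, on small connected sets, $\mu$ decreases as the level increases.

\thmSparse*
\begin{proof}
We may assume that $\kappa$ is infinite, and we first treat the case $k=0$. For a cardinal $\theta$, consider the tournament on $\theta$ with all arcs directed from larger to smaller ordinals. Let $\Lambda$ be its $2n$-th iterated line digraph. The vertices of $\Lambda$ are the decreasing tuples $x=(x_{-n},\dots,x_n)$, and $x\to y$ when $y_i=x_{i+1}$ for $-n\leq i<n$. By Lemma~\ref{lem:line}, we can choose $\theta$ such that $\chi(\Lambda)>\kappa$. Set $\mu(x)=x_0$ and $D=D(\Lambda,\mu,|\Lambda|)$, so that $\chi(D)>\kappa$ by Lemma~\ref{lem:lift}.

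Let $F$ be a subdigraph of $D$ of order at most $n$. To show that $U$ contains $F$, we may assume that $F$ is connected. For $v\in V(F)$, let $x(v)$ be the last term of $v$, and note that $v\mapsto x(v)$ is a homomorphism to $\Lambda$. Fix $v^*\in V(F)$, and let $x^*=x(v^*)$. Suppose $v$ is reached from $v^*$ by a walk of length $s\leq n$ with $a$ forward arcs and $b$ backward arcs. By induction on $s$,
\[
x(v)_i=x^*_{i+a-b}\qquad\text{whenever } |i|\leq n-s.
\]
In particular, $\mu(x(v))=x^*_{a-b}$. Since the entries of $x^*$ are distinct, the value $h(v)=a-b$ does not depend on the walk. Every vertex is reached by a walk of length at most $n-1$, so $h$ is a grading of $F$. Since $x^*$ is decreasing, $\mu(x(w))\geq\mu(x(u))$ is equivalent to $h(w)\leq h(u)$.

Order $V(F)$ by the proper prefix relation, which is a forest order. If $u\to v$ is an arc, then $u<v$. If moreover $u<w<v$, then $x(w)$ is a term of an $x(u)$-admissible sequence, so $h(w)\leq h(u)$. Lemma~\ref{lem:criterion} now shows that $U$ contains $F$.

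For general $k$, apply the case $k=0$ with $n(k+1)$ in place of $n$. By Lemma~\ref{lem:line}, we may take $\chi(D)$ so large that $\chi(L^k(D))>\kappa$. Any subdigraph of $L^k(D)$ of order at most $n$ lies in $L^k(F')$ for some subdigraph $F'$ of $D$ of order at most $n(k+1)$. As $U$ contains $F'$, the digraph $U_k$ contains $L^k(F')$.
\end{proof}

\section{Forced subdigraphs}\label{sec:force}

We now show that no digraph of uncountable chromatic number is locally sparser than those of the previous section. The first two subsections concern the host digraph, the third concerns $U_k$, and the fourth puts them together.

\subsection{Copying above a rank}

Let $\rho$ map the vertices of a digraph $D$ to non-zero ordinals, called their \emph{ranks}. A \emph{layer} is the set of all vertices of some given rank. We say that $\rho$ is a \emph{ranking} if it has the following property.
\begin{itemize}
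\item[(R)] Let $\eta<\xi$ be ordinals, let $A$ be a finite set of vertices of rank at most $\xi$, and let $B$ be a finite set of vertices of rank greater than $\xi$. Then there is an injection $f\colon B\to V(D)\setminus A$, with all values of rank in $(\eta,\xi]$, which together with the identity on $A$ is a homomorphism from $D[A\cup B]$ to $D$.
\end{itemize}
A ranking of $D$ is also a ranking of $\rev{D}$. Rankings are obtained by the closure argument behind Theorem~\ref{thm:eh}, which is often phrased with elementary submodels as in~\cite{soukup18}.

\begin{lemma}\label{lem:ranking}
Every digraph $D$ of uncountable order $\lambda$ has a ranking whose layers all have size less than $\lambda$.
\end{lemma}
\begin{proof}
Write $V(D)=\{v_\eta:\eta<\lambda\}$. We define increasing sets $M_\xi\subseteq V(D)$ for $\xi<\lambda$, with $M_0=\emptyset$. For $\xi>0$, start from $M=\bigcup_{\eta<\xi}(M_\eta\cup\{v_\eta\})$. Consider all $\eta<\xi$, all finite $A\subseteq M$, and all finite digraphs $H$ with $A\subseteq V(H)$, up to isomorphisms fixing $A$ pointwise. Whenever some injective homomorphism from $H$ to $D$ fixes $A$ pointwise and sends $V(H)\setminus A$ outside $M_\eta$, add the image of one such homomorphism to $M$. Repeat this $\omega$ times, and let $M_\xi$ be the result.

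By induction, $|M_\xi|\leq|\xi|+\aleph_0<\lambda$. Let $\rho(v)$ be the least $\xi$ such that $v\in M_\xi$. To obtain (R), take $H=D[A\cup B]$, for which the inclusion map is a homomorphism of the required kind.
\end{proof}

Repeated use of (R) turns suitable homomorphisms into embeddings.

\begin{lemma}\label{lem:copy}
Let $\rho$ be a ranking of $D$, and let $\varphi$ be a homomorphism from a finite connected digraph $F$ to $D$. Suppose $V(F)$ is partitioned into non-empty sets $V_1,\dots,V_m$ such that, writing $F_i=F[V_i\cup\dots\cup V_m]$:
\begin{itemize}
\item[\normalfont(C1)] $\rho(\varphi(u))<\rho(\varphi(v))$ whenever $u\in V_i$, $v\in V_j$ and $i<j$,
\item[\normalfont(C2)] distinct vertices of $V_i$ with the same image under $\varphi$ lie in distinct components of $F_i$.
\end{itemize}
Then $D$ contains $F$.
\end{lemma}
\begin{proof}
Let $\xi_0=0$, and let $\xi_i$ be the largest rank in $\varphi(V_i)$, so that $\xi_0<\dots<\xi_m$. For $i=m,\dots,1$, we construct a homomorphism $\varphi_i\colon F\to D$ with three properties: it agrees with $\varphi$ on $V_1\cup\dots\cup V_i$, it is injective on each component of $F_i$, and it sends $V(F_i)$ to vertices of rank greater than $\xi_{i-1}$. Since $F_1=F$ is connected, $\varphi_1$ will be the desired embedding. By (C1) and (C2), we can take $\varphi_m=\varphi$.

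Suppose $\varphi_{i+1}$ is given. Let $Q_1,\dots,Q_s$ be the vertex sets of the components of $F_{i+1}$, and let $A_0=\varphi(V_1\cup\dots\cup V_i)$. For $j=1,\dots,s$ in turn, apply (R) with
\[
\eta=\xi_{i-1},\qquad \xi=\xi_i,\qquad A=A_{j-1},\qquad B=\varphi_{i+1}(Q_j).
\]
Call the resulting injection $f_j$, and let $A_j=A_{j-1}\cup f_j(B)$. Define $\varphi_i$ as $f_j\circ\varphi_{i+1}$ on $Q_j$, and as $\varphi$ on $V_1\cup\dots\cup V_i$.

No arc joins two distinct sets $Q_j$, so $\varphi_i$ is a homomorphism. It is injective on $V(F_{i+1})$ and maps this set outside $A_0$. By (C2), it is therefore injective on each component of $F_i$. Finally, all vertices of $\varphi_i(V(F_i))$ have rank greater than $\xi_{i-1}$, by (C1) and the choice of the $f_j$.
\end{proof}

\subsection{Growing ranked arborescences}

Throughout this subsection, $R$ is a digraph of infinite chromatic number, and $\rho$ is a map from $V(R)$ to the ordinals with $\rho(u)<\rho(v)$ for every arc $u\to v$. We look for a large arborescence in $R$ on which $\rho$ behaves in the same way around every node.

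Let $W(N,m)$ be the set of words of length at most $m$ over $\{1,\dots,N\}$. We view it as an ordered arborescence in which the children of $w$ are $w1,\dots,wN$. An \emph{$(N,m)$-tree} is a homomorphism $t\colon W(N,m)\to R$ that gives distinct images to siblings. For $m\geq1$, the \emph{top} of $t$ is its restriction to $W(N,m-1)$, and its \emph{branches} are the $(N,m-1)$-trees $w\mapsto t(aw)$ for $a\in\{1,\dots,N\}$. The next lemma extends the argument of Lemma~\ref{lem:line} from directed walks to trees.

\begin{lemma}\label{lem:selfsimilar}
For every colouring of the $(N,m)$-trees with finitely many colours, there is an $(N,m+1)$-tree whose top and branches all have the same colour.
\end{lemma}
\begin{proof}
We use induction on $m$. For $m=0$, we are colouring the vertices of $R$, and some colour class induces a subdigraph of infinite chromatic number. This subdigraph has a vertex of in-degree at least $N$, for otherwise it could be coloured greedily with $N$ colours in order of increasing $\rho$. This vertex and $N$ of its in-neighbours form the required tree.

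For $m\geq 1$, assign to each $(N,m-1)$-tree the set of colours of the $(N,m)$-trees having it as their top. By induction, there is an $(N,m)$-tree $t$ whose top and branches are all assigned the same set. The colour $\gamma$ of $t$ belongs to this set. Hence, for each letter $a$, the $a$-th branch of $t$ is the top of an $(N,m)$-tree $s_a$ of colour $\gamma$. Define $t'$ by $t'(\emptyset)=t(\emptyset)$ and $t'(aw)=s_a(w)$. Then $t'$ is an $(N,m+1)$-tree with top $t$ and branches $s_1,\dots,s_N$.
\end{proof}

We can now isolate the patterns announced in the introduction. Let $T_d=W(d,d)$.

\begin{lemma}\label{lem:pattern}
For all $d>n\geq 1$, there are $k\in\{0,\dots,n\}$ and an injective homomorphism $\tau\colon T_d\to R$ with the following property. If nodes $u$ and $v$ are at distances $i$ and $j$ from their meet, respectively, then $\rho(\tau(u))<\rho(\tau(v))$ in each of these cases:
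\begin{itemize}
\item[\normalfont(T1)] $j\leq k$ and $j<i$,
\item[\normalfont(T2)] $k<n$, both $i$ and $j$ exceed $k$, and $u$ is left of $v$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $m=d+1$, and let $T'=W(|T_d|,d)$. Let $N$ be large enough in terms of $d$ for the application of Ramsey's theorem below. Colour each $(N,m)$-tree $t$ by recording, for all $u,v\in W(N,m)$, whether $\rho(t(u))$ is less than, equal to or greater than $\rho(t(v))$. Let $t$ be the $(N,m+1)$-tree given by Lemma~\ref{lem:selfsimilar}, and set $r=\rho\circ t$. Note that $r(wa)<r(w)$ for every letter $a$. Removing the letters of $w$ one at a time, we also obtain the following for words $wu,wv$ of length at most $m$.
\begin{equation}\label{eq:invariant}
\text{$r(wu)$ compares with $r(wv)$ in the same way as $r(u)$ with $r(v)$.}
\end{equation}

For non-empty increasing words $A$ and $B$, say that $A$ is \emph{before} $B$ if all letters of $A$ are smaller than all letters of $B$. Such a pair is determined by its set of letters and by $|A|$. Ramsey's theorem thus yields a set $I$ of $3m+|T'|$ letters with the following property. For increasing words $A$ before $B$ over $I$, both of length at most $m$, the comparison between $r(A)$ and $r(B)$ depends only on $|A|$ and $|B|$. We call this \emph{homogeneity}. From now on, all words are increasing and use letters of $I$.

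Let $k\in\{0,\dots,n\}$ be largest such that, for each $j\in\{1,\dots,k\}$, we have $r(A)>r(B)$ whenever $|A|=j$, $|B|=j+1$, and one of $A,B$ is before the other. Suppose first that $k<n$, and let $p=k+1$. The condition fails for $j=p$. By homogeneity, we can then let $A\lhd B$ stand for one of the two relations ``$A$ is before $B$'' and ``$B$ is before $A$'', in such a way that
\begin{equation}\label{eq:fail}
r(A)\leq r(B)\qquad\text{whenever } A\lhd B,\ |A|=p,\ |B|=p+1.
\end{equation}

\begin{claim}\label{claim:side}
If $k<n$, then $r(A)<r(B)$ whenever $A\lhd B$ and $p\leq|A|,|B|\leq d$.
\end{claim}
\begin{subproof}
We first show that $r(C)\leq r(Y)$ whenever $C\lhd Y$, $|C|=p$ and $p<|Y|\leq m$. For $|Y|=p+1$, this is~\eqref{eq:fail}. Assume it holds for $|Y|=j$, where $p<j<m$. Choose words $A\lhd B$ of lengths $p$ and $p+1$, a word $X$ of length $j-p$ before both of them, and a word $C$ of length $p$ with $C\lhd XA$ and $C\lhd XB$. This takes $j+2p+1\leq 3m$ letters, so such a choice exists. The induction hypothesis gives $r(C)\leq r(XA)$, while~\eqref{eq:invariant} and~\eqref{eq:fail} give $r(XA)\leq r(XB)$. Since $|XB|=j+1$, homogeneity completes the induction.

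Now let $A$ and $B$ be as in the claim. By homogeneity, we may assume that $B$ extends by one letter to an increasing word $Bb$ with $A\lhd Bb$. If $C$ is the prefix of $A$ of length $p$, then $r(A)\leq r(C)\leq r(Bb)<r(B)$.
\end{subproof}

Number the non-root nodes of $T'$ with increasing letters of $I$ in depth-first order, each node being numbered before its descendants. Visit the children of a node from left to right, except when $k<n$ and $A\lhd B$ means that $B$ is before $A$, in which case visit them from right to left. Associate with each node the word formed by the numbers on the path from the root to it, and let $\tau'$ send the node to the image of this word under $t$. Then $\tau'\colon T'\to R$ is a homomorphism giving distinct images to siblings.

Let $u$ and $v$ be nodes of $T'$ at distances $i$ and $j$ from their meet. If $j=0<i$, then $v$ is an ancestor of $u$, and $\rho(\tau'(u))<\rho(\tau'(v))$. If $i,j\geq1$, the words of $u$ and $v$ are $wA$ and $wB$, where $|A|=i$, $|B|=j$, and one of $A,B$ is before the other. By~\eqref{eq:invariant}, it suffices to show that $r(A)<r(B)$. In case (T1), let $A'$ be the prefix of $A$ of length $j+1$. Then $r(A)\leq r(A')<r(B)$ by the choice of $k$. In case (T2), we have $A\lhd B$, and Claim~\ref{claim:side} applies.

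It remains to make the map injective. Each internal node of $T'$ has $|T_d|$ children with distinct images. Starting from the root, we can therefore greedily select $d$ children of each selected internal node, so that all selected nodes have distinct images. They form a copy of the ordered arborescence $T_d$, and we let $\tau$ be the restriction of $\tau'$ to this copy.
\end{proof}

\subsection{Folding \texorpdfstring{$U_k$}{Uk} onto a tree}

To apply Lemma~\ref{lem:copy}, we need a homomorphism from $U_k$ to a tree such that vertices with the same image are well separated.

For a finite sequence $p$ of integers and $\ell\in\mathbb{Z}$, let $p|_\ell$ be the longest prefix of $p$ that is empty or ends with an entry at least $\ell$. Let $S$ be the digraph on the pairs $(\ell,p)$ with $p|_\ell=p$, where $(\ell,p)$ sends a single arc, to its \emph{parent} $(\ell+1,p|_{\ell+1})$. The ancestors of $(\ell,p)$ are the nodes $(\ell',p|_{\ell'})$ with $\ell'\geq\ell$. Any two nodes have a common ancestor, namely $(\ell',\emptyset)$ for large $\ell'$. Thus $S$ is a tree, and each of its finite subtrees is an arborescence.

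Order siblings lexicographically by their second coordinate, a sequence coming before its proper extensions. We write $a\prec b$ if $a$ is a proper descendant of $b$ or is left of $b$. This is a linear order on $V(S)$, the usual post-order. For $w\in V(U)$, let $w^-$ be $w$ without its last entry, and set
\[
\pi(w)=\big(h(w),\,w^-|_{h(w)}\big).
\]

\begin{lemma}\label{lem:fold}
The map $\pi$ is a homomorphism from $U$ to $S$, and has the following properties.
\begin{itemize}
\item[\normalfont(F1)] If $u$ is a prefix of $w$ and $\pi(u)=\pi(w)$, then $u=w$.
\item[\normalfont(F2)] If $u\to v$ is an arc, and $w$ is a prefix of $v$ but not of $u$, then $\pi(u)\prec\pi(w)$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $u\to v$ be an arc, and let $\ell=h(u)$. All entries of $v^-$ after $u^-$ are at most $\ell$, so $v^-|_{\ell+1}=u^-|_{\ell+1}$. Hence $\pi(v)$ is the parent of $\pi(u)$, and $\pi$ is a homomorphism.

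Next, whenever $u$ is a proper prefix of $w$ and $\ell=h(u)$, the sequence $u$ is a prefix of $w^-|_\ell$. Therefore $u^-|_\ell$ is a proper prefix of $w^-|_\ell$. When $h(w)=\ell$, this shows that $\pi(u)\neq\pi(w)$, which proves (F1).

Property (F2) is clear if $w=v$. Otherwise, $w$ properly extends $u$ by entries that are at most $\ell=h(u)$. Then $h(w)\leq\ell$, so the node $a=(\ell,w^-|_\ell)$ is equal to $\pi(w)$ or is one of its ancestors. As $w^-|_{\ell+1}=u^-|_{\ell+1}$, the nodes $\pi(u)$ and $a$ have the same parent. By the previous paragraph, $\pi(u)$ comes before $a$ among its children. Thus $\pi(u)$ is left of $\pi(w)$.
\end{proof}

For a vertex $P=(w_0,\dots,w_k)$ of $U_k$, let $\sigma(P)=\pi(w_0)$ and $\alpha(P)=\pi(w_k)$. Then $\sigma$ is a homomorphism from $U_k$ to $S$, and $\alpha(P)$ is the $k$-th ancestor of $\sigma(P)$.

\begin{lemma}\label{lem:separate}
Let $P$ and $P'$ be distinct vertices of $U_k$ with $\sigma(P)=\sigma(P')$. Then every path between them has a vertex $Q$ with $\alpha(Q)\prec\alpha(P)$.
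\end{lemma}
\begin{proof}
Write $P=(w_0,\dots,w_k)$ and $P'=(w'_0,\dots,w'_k)$. For each $i$, we have $\pi(w_i)=\pi(w'_i)$, both being the $i$-th ancestor of $\sigma(P)$. Suppose some path between $P$ and $P'$ has no vertex as required. The last terms of its vertices form a walk in $U$ from $w_k$ to $w'_k$, with no vertex $y$ satisfying $\pi(y)\prec\pi(w_k)$.

The property of having $w_k$ as a prefix is preserved along this walk. This is clear when an arc is traversed forwards, and it follows from (F2) when an arc is traversed backwards. So $w_k$ is a prefix of $w'_k$, and $w_k=w'_k$ by (F1). Now $w_i$ and $w'_i$ are both prefixes of $w_k$, so one is a prefix of the other, and (F1) gives $w_i=w'_i$. This contradicts $P\neq P'$.
\end{proof}

\subsection{Embedding the subdigraphs of \texorpdfstring{$U_k$}{Uk}}

Given a ranking $\rho$, call an arc $u\to v$ \emph{ascending} if $\rho(u)<\rho(v)$, and \emph{descending} if $\rho(u)>\rho(v)$.

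\begin{lemma}\label{lem:embed}
Let $D$ be a digraph with a ranking whose ascending arcs form a digraph of infinite chromatic number. For every $n\geq1$, there is $k\leq n$ such that $D$ contains all connected subdigraphs of $U_k$ of order at most $n$.
\end{lemma}
\begin{proof}
For each $k\leq n$, the connected subdigraphs of $U_k$ of order at most $n$ fall into finitely many isomorphism classes. Fix a representative $F$ of each class, and a finite subtree $S_F$ of $S$ containing $\sigma(P)$ and $\alpha(P)$ for all $P\in V(F)$. Choose $d>n$ such that all these ordered arborescences embed in $T_d$, preserving the order of siblings. Apply Lemma~\ref{lem:pattern} to the digraph of ascending arcs, obtaining $k$ and $\tau$.

Let $F$ be a representative for this value of $k$. We regard $S_F$ as a subtree of $T_d$, so that $\varphi=\tau\circ\sigma$ is a homomorphism from $F$ to $D$. Let $a_1\prec\dots\prec a_m$ be the values of $\alpha$ on $V(F)$, and let $V_i$ be the set of vertices of $F$ with value $a_i$. We check the conditions of Lemma~\ref{lem:copy}. Since $\tau$ is injective, (C2) follows from Lemma~\ref{lem:separate}.

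For (C1), consider $P,Q\in V(F)$ with $\alpha(P)\prec\alpha(Q)$, and let $u=\sigma(P)$ and $v=\sigma(Q)$. Suppose first that $\alpha(P)$ is a proper descendant of $\alpha(Q)$. Then $\alpha(Q)$ is a common ancestor of $u$ and $v$, at distance $k$ from $v$ and at distance more than $k$ from $u$. So the meet of $u$ and $v$ is at distance at most $k$ from $v$, and is further from $u$ than from $v$. Case (T1) gives $\rho(\varphi(P))<\rho(\varphi(Q))$.

Otherwise, $\alpha(P)$ is left of $\alpha(Q)$. Then $u$ is left of $v$, and both are at distance more than $k$ from their meet. Case (T2) gives the same inequality, provided that $k<n$.

Finally, this second situation cannot occur when $k=n$. Indeed, let $j$ be the largest level of a vertex of $F$. As $F$ is connected, all its levels lie between $j-n+1$ and $j$, so $P[j]$ is defined for every $P\in V(F)$. By~\eqref{eq:terms}, it is the same vertex $z$ of $U$ for all $P$. All values of $\alpha$ on $V(F)$ are then ancestors of $\pi(z)$, so none is left of another.
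\end{proof}

The two remaining theorems of this section follow quickly.

\thmForce*
\begin{proof}
Passing to a subdigraph, we may assume that every subdigraph of $D$ of smaller order has countable chromatic number. Take the ranking given by Lemma~\ref{lem:ranking}. Each layer has countable chromatic number, and hence so does the digraph formed by all arcs within layers. Every other arc is ascending or descending. By a product colouring, the ascending arcs or the descending arcs must form a digraph of uncountable chromatic number. We apply Lemma~\ref{lem:embed} to $D$ in the first case, and to $\rev{D}$ in the second.
\end{proof}

\thmMain*
\begin{proof}
The implications (i)$\Rightarrow$(ii) and (iii)$\Rightarrow$(iv) are trivial. Assume (ii), and let $D$ be given by Theorem~\ref{thm:sparse} for $\kappa$, $n$ and $k$. Both $D$ and $\rev{D}$ contain $F$. Thus $D$ contains $F$ and $\rev{F}$, and so does $U_k$, which proves (iii).

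Assume (iv), let $F'$ be a component of $F$, and let $D$ have uncountable chromatic number. For the value of $k$ given by Theorem~\ref{thm:force}, $U_k$ contains both $F'$ and its converse. Hence one of $D$ and $\rev{D}$ contains both of them, and in either case $D$ contains $F'$. All components of $F$ are therefore obligatory, and so is $F$.
\end{proof}

Observe that $U_k$ contains $F$ if and only if $L^k(F')$ does for some digraph $F'$ of order at most $n(k+1)$ satisfying the condition of Lemma~\ref{lem:criterion}. The digraph $F'$, its grading, its forest order and the $n$ walks representing $V(F)$ form a certificate of size polynomial in $n$ and $k$. Recognising obligatory digraphs is therefore in NP.

\section{Oriented cycles and the dichromatic number}\label{sec:cycles}

In this section, we apply our criterion to oriented cycles, and then turn to Soukup's question. A \emph{transit vertex} of an oriented cycle is a vertex that is neither a source nor a sink.

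\subsection{Cycles in \texorpdfstring{$U_k$}{Uk}}

In a graded oriented cycle, a \emph{dent} is a source whose two neighbours have maximum level.

\begin{lemma}\label{lem:dent}
An oriented cycle $C$ is contained in $U$ if and only if it is graded and has a dent.
\end{lemma}
\begin{proof}
Suppose $U$ contains $C$, and take $h$ and $<$ as in Lemma~\ref{lem:criterion}. Among the vertices with an out-neighbour of maximum level, choose $x$ minimal for $<$, and let $y$ be such an out-neighbour. If $x$ is a source, it is a dent. Otherwise, $x$ has an in-neighbour $s$, and $s<x<y$. The path $C-x$ from $y$ to $s$ then has consecutive vertices $v$ and $u$ such that $x<v$ holds but $x<u$ does not. Adjacent vertices are comparable, so $u<v$ and $u\to v$. Both $u$ and $x$ are predecessors of $v$, which gives $u<x<v$. Hence $h(u)\geq h(x)$, so $v$ has maximum level, and $u$ contradicts the minimality of $x$.

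Conversely, let $x$ be a dent. Along the path $C-x$, the sinks and sources appear in the order $y_0,s_1,y_1,\dots,s_r,y_r$, where $y_0$ and $y_r$ are the neighbours of $x$. Let $P_i$ and $Q_i$ be the directed subpaths from $s_i$ to $y_i$ and to $y_{i-1}$, respectively. We define a forest order by first forming the chain
\[
x,\quad P_1-y_1,\quad\dots,\quad P_{r-1}-y_{r-1},\quad P_r,
\]
each path being listed in its own direction. For each $i$, we then attach the chain $Q_i-s_i$ as a separate branch immediately above $s_i$.

Every arc $u\to v$ satisfies $u<v$, and there are only two kinds of arcs with vertices strictly between their ends. The first is the arc entering $y_{i-1}$ from outside $Q_i$, for $1\leq i\leq r$. The vertices in between are those of $Q_i-y_{i-1}$, which have level less than $h(y_{i-1})$. The second is the arc $x\to y_r$. None of the vertices in between is a sink, so they all have level at most $h(x)$. Lemma~\ref{lem:criterion} thus applies.
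\end{proof}

Large values of $k$ impose a condition of a different nature.

\begin{lemma}\label{lem:four}
If an oriented cycle $C$ is contained in $U_k$ for some $k\geq|C|$, then each level strictly between its minimum and maximum levels has at least four transit vertices.
\end{lemma}
\begin{proof}
Let $a$ and $b$ be the minimum and maximum levels of $C$ in $U_k$, so that $b\leq a+k$, and let $a<\ell<b$. The transit vertices of level $\ell$ are the places where $C$ switches between arcs above $\ell$ and arcs below $\ell$. Their number is therefore even and positive.

Suppose there are only two of them, $P$ and $Q$. They are joined by a path with levels in $[\ell,b]$, and by a path with levels in $[a,\ell]$. By~\eqref{eq:terms}, the first path gives $P[j]=Q[j]$ for $b\leq j\leq\ell+k$, and the second gives $P[j]=Q[j]$ for $\ell\leq j\leq b$. Hence $P=Q$, a contradiction.
\end{proof}

\subsection{Growing obligatory cycles}

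Let $C$ be an obligatory oriented cycle. At each sink $v$ of $C$, add a pendant arc $x_v$ entering $v$, and two pendant arcs $y_v,z_v$ leaving $v$. Do the same at each source, with the directions reversed. The resulting digraph $C^+$ is obligatory by Lemma~\ref{lem:gluing}.

Consider two consecutive arcs $e,f$ of $C$ as vertices of $L(C^+)$. If they meet at a transit vertex, they are adjacent. If they meet at a sink $v$, they are joined by a \emph{short link} and by a \emph{long link}, namely
\[
e\to y_v\leftarrow f\qquad\text{and}\qquad e\to y_v\leftarrow x_v\to z_v\leftarrow f.
\]
If they meet at a source, they are joined by the converses of these two links. Choosing one link at each source and each sink yields an oriented cycle in $L(C^+)$, which we call \emph{derived} from $C$.

\begin{lemma}\label{lem:derived}
Let $C'$ be derived from an obligatory oriented cycle $C$. Then $U_k$ contains $C'$ and its converse for every $k\geq1$. If the long link is used at a sink of maximum level, then $U$ contains $C'$. If it is also used at a source of minimum level, then $C'$ is obligatory.
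\end{lemma}
\begin{proof}
By Theorem~\ref{thm:main}, $U_{k-1}$ contains $C^+$ and its converse, so $U_k$ contains $L(C^+)$ and its converse. Grade $C'$ by giving each arc of $C^+$ the level of its tail. If the long link is used at a sink $v$ of maximum level in $C$, then $y_v$ and $z_v$ have maximum level in $C'$. So $x_v$ is a dent, and $U$ contains $C'$ by Lemma~\ref{lem:dent}. Symmetrically, a long link at a source of minimum level shows that $U$ contains the converse of $C'$. Theorem~\ref{thm:main} then gives the last statement.
\end{proof}

\thmCycles*
\begin{proof}
The antidirected $4$-cycle $C_4$ is isomorphic to its converse, and lies in $U$ by Lemma~\ref{lem:dent}. It also lies in the line digraph of the star with two entering and two leaving arcs, which is obligatory by Lemma~\ref{lem:gluing}. So $C_4$ lies in every $U_k$, and is obligatory.

Deriving a cycle with long links everywhere preserves being obligatory, by Lemma~\ref{lem:derived}. It also turns each maximal directed subpath of length $\ell$ into one of length $\ell+1$. Iterating this from $C_4$ proves the first statement. Deriving from $C_4$ with long links at exactly one sink and one source gives $C(2,1,1,2,1,1,2,2)$, which is thus obligatory.

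Now let $C$ be an obligatory cycle that is not antidirected. It is graded and has at least three levels. By Lemma~\ref{lem:four}, each intermediate level has at least four transit vertices. Those of one such level split $C$ into at least four subpaths, each with a source or a sink in its interior. If there are two intermediate levels or more, this gives $|C|\geq 4+4+4$.

Otherwise, the levels are $0,1,2$, and the subpaths have even length. By Lemma~\ref{lem:dent} applied to $C$ and to its converse, $C$ has both a source and a sink of level $1$. The first lies in a subpath with levels $1,2$, and the second in a subpath with levels $0,1$. Both subpaths have length at least $4$, so $|C|\geq4+4+2+2$.
\end{proof}

Any finite set of non-bipartite graphs can be avoided simultaneously by a graph of uncountable chromatic number~\cite{eh66}. The analogous statement fails for triple systems~\cite{li}, and it also fails for digraphs.

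\begin{theorem}\label{thm:pair}
Neither $C(2,2,2,2)$ nor $C(2,1,1,2,1,1)$ is obligatory, but every digraph of uncountable chromatic number contains one of them.
\end{theorem}
\begin{proof}
The first cycle has no dent, and the second has only two transit vertices. Neither is obligatory, by Lemmas~\ref{lem:dent} and~\ref{lem:four} and Theorem~\ref{thm:main}. The second cycle and its converse both have a dent, so they lie in $U_0$. The first is derived from $C_4$ with short links only, so it and its converse lie in $U_k$ for all $k\geq1$. We conclude by Theorem~\ref{thm:force} with $n=8$.
\end{proof}

\subsection{Uncountable dichromatic number}

When the dichromatic number is uncountable, ascending and descending arcs are both available. The condition on the converse can then be dropped.

\begin{theorem}\label{thm:dichromatic}
Let $F$ be a finite digraph. Suppose that for each $2$-connected component $B$ of $F$, one of $B$ and $\rev{B}$ is contained in all the digraphs $U_k$. Then every digraph of uncountable dichromatic number contains $F$.
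\end{theorem}
\begin{proof}
The dichromatic number is invariant under taking the converse. By the dichromatic version of Lemma~\ref{lem:gluing}, it is therefore enough to treat a connected $F$ contained in every $U_k$. Let $D$ have uncountable dichromatic number. We may assume that no subdigraph of smaller order has this property. Take the ranking given by Lemma~\ref{lem:ranking}, and colour each layer with countably many colours, with no monochromatic directed cycle inside a layer.

Suppose the ascending arcs form a digraph of countable chromatic number, and take the product of the two colourings. A monochromatic directed cycle has no ascending arc, so its rank is constant, which is impossible. This contradicts the choice of $D$. Hence Lemma~\ref{lem:embed} applies, and $D$ contains $F$.
\end{proof}

For instance, $C(2,1,1,2,2,2)$ is derived from $C_4$ with a single long link, at a sink, so it lies in every $U_k$ by Lemma~\ref{lem:derived}. This $10$-cycle is forced by uncountable dichromatic number, although it is not obligatory by Theorem~\ref{thm:cycles}.

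\begin{remark}\label{rem:c22}
The condition of Theorem~\ref{thm:dichromatic} is not necessary. In the proof above, the vertices with at most one in-neighbour of smaller rank induce a subdigraph of countable dichromatic number, because its ascending arcs can be greedily $2$-coloured. The same holds for out-neighbours. So $D$ has a directed path $x\to v\to y$ in which $x$ and $y$ have smaller rank than $v$. Duplicating $v$ with Lemma~\ref{lem:copy} yields $C(2,2)$, which is isomorphic to its converse and has no dent.
\end{remark}

\end{document}
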